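# A short proof of the Perera–Sportelli theorems on critical problems with jumping nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perera and Sportelli proved two nonlinear linking theorems and four existence theorems for critical elliptic equations with a jumping term $bu^+-au^-$. We give a short proof of all six. The linking theorems follow from the fact that a proper self-map of a half-space fixing the boundary is onto. The existence theorems follow from one explicit map of a half-space, which first opens a small hole in each function of a cone and then grows a bubble inside the hole. No interaction terms have to be estimated. The proof also covers the region above the upper Dancer–Fučík curve in dimension four.

## 1. Results

### 1.1 The existence theorem

Let $\Omega\subset\mathbb R^N$ be a bounded domain. Write $|\cdot|_q$ for the $L^q$ norm, $\|u\|=|\nabla u|_2$ and $u^\pm=\max\{\pm u,0\}$. We consider

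$$-\Delta u=bu^+-au^-+f(u),\qquad u\in H^1_0(\Omega),\tag{P}$$

where $f(t)=|t|^{p-2}t$ with $p=2N/(N-2)$ if $N\ge4$, and $f(t)=(e^{t^2}-1)t$ if $N=2$. Put $F(t)=\int_0^t f$. The weak solutions of (P) are the critical points of the $C^1$ functional

$$E(u)=\tfrac12 I(u)-\int_\Omega F(u),\qquad I(u)=I_{a,b}(u)=\|u\|^2-a|u^-|_2^2-b|u^+|_2^2 .$$

The statement involves the two curves of the Dancer–Fučík spectrum constructed by Schechter [12]. We recall their construction from [9, §4.7].

Let $\lambda_1<\lambda_2<\cdots$ be the distinct Dirichlet eigenvalues of $-\Delta$. Let $V_k$ be the sum of the first $k$ eigenspaces and $W_k$ its orthogonal complement in $H^1_0(\Omega)$. Fix $l\ge2$ and put $J=(\lambda_{l-1},\lambda_{l+1})$. For $a,b\in J$:

- if $w\in W_{l-1}$, then $I(\,\cdot+w)$ has a unique maximizer $\theta(w)$ on $V_{l-1}$;
- if $v\in V_l$, then $I(v+\cdot\,)$ has a unique minimizer $\tau(v)$ on $W_l$.

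The maps $\theta$ and $\tau$ are continuous and positively homogeneous. Set

$$n(a,b)=\inf_{w\in W_{l-1},\,\|w\|=1}\ \max_{v\in V_{l-1}}I_{a,b}(v+w),\qquad m(a,b)=\sup_{v\in V_l,\,\|v\|=1}\ \min_{w\in W_l}I_{a,b}(v+w).$$

Both are nonincreasing in $b$. The lower and upper curves are

$$\nu_{l-1}(a)=\sup\{b\in J:n(a,b)\ge0\},\qquad \mu_l(a)=\inf\{b\in J:m(a,b)\le0\}.$$

The functions $m$, $\nu_{l-1}$ and $\mu_l$ are continuous [9, Lemma 4.7.6, Proposition 4.7.7, Theorem 4.7.9]. We use nothing else about the spectrum.

**Theorem 1.** *Let $l\ge 2$ and $a,b\in J$. Problem (P) has a nontrivial solution in each of the following cases:*

*(i) $N=2$ or $N\ge4$, and either $b<\nu_{l-1}(a)$ or $b>\mu_l(a)$;*

*(ii) $N\ge5$ and $b=\mu_l(a)$.*

### 1.2 Previous work

For $a=b$ and $N\ge4$, (P) is the Brezis–Nirenberg problem [2, 3]. For $a\ne b$, the best results I know are those of Perera and Sportelli [10, Theorems 1.3–1.6]. They give Theorem 1 except for the case $N=4$, $b>\mu_l(a)$.

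Their proof first derives two linking theorems [10, Theorems 1.1 and 1.2] from Schechter's theory of linking [13]. It then bounds the minimax level by three separate arguments:

- For $N\ge5$, it estimates the interaction between a bubble and a cone of functions (Lemmas 5.1–5.2 there).
- For $N=4$, it cuts off eigenfunctions and uses a third linking theorem, for perturbed subspaces (Theorem 3.7 and Lemmas 3.8, 5.3–5.4).
- For $N=2$, it uses further interaction estimates and a contradiction argument along a Moser sequence (Lemmas 6.1–6.3).

I know of no other proof. The fractional analogue [7] follows the same scheme. The recent paper [1] applies the linking theorems of [10] as they stand, and its Remark 1.6 still records the restriction $N\ge5$ above the upper curve.

### 1.3 What is new

1. One linking theorem (Theorem 2), proved directly from Brouwer's theorem, contains Theorems 1.1 and 1.2 of [10]. It allows the half-space to be bent, so no perturbed linking theorem is needed.
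2. One bent half-space, formula (5), works in every dimension and in both parameter regions. The energy splits exactly on it, which removes all the interaction estimates.
3. The case $N=4$, $b>\mu_l(a)$ requires no extra work and appears to be new.

Several ingredients are borrowed. Cutting off eigenfunctions to separate them from a bubble is an idea of Gazzola and Ruf [5]. It was used for the $p$-Laplacian in [4], and for $N=4$ in [10]. Here the cut-off is applied to a possibly nonlinear cone, and the cutting homotopy is made part of the half-space. The shears (1) and the rescaling in Lemma 3 appear in [10]. The use of Brouwer degree for linking goes back to Rabinowitz [11]. Lemmas 4 and 5 are versions of classical facts from [2] and, for $N=2$, from [16]; we prove them in full.

### 1.4 Standard tools

A *$(PS)_c$ sequence* is a sequence with $E(u_k)\to c$ and $E'(u_k)\to0$. We use the following textbook results.

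**(T1) Brouwer's theorem.** A continuous self-map of a closed finite-dimensional ball that fixes the boundary pointwise is onto.

**(T2) Deformation** [15, Lemma 2.3]. Suppose that a $C^1$ functional $E$ on a Banach space $X$ has no $(PS)_c$ sequence. Then for every small $\varepsilon>0$ there is a homeomorphism $\eta$ of $X$ that satisfies $\|\eta(u)-u\|\le1$, fixes $\{E<c-2\varepsilon\}$ pointwise, and maps $\{E\le c+\varepsilon\}$ into $\{E\le c-\varepsilon\}$.

**(T3) Interior regularity** [6, Theorem 8.17 and §8.11]. Let $D\Subset D'$ be balls. If $u\in H^1(D')$ solves $-\Delta u=qu+z$ with $q,z\in L^\infty(D')$, then
$$\sup_D(|u|+|\nabla u|)\le C\big(\|u\|_{L^2(D')}+\|z\|_{L^\infty(D')}\big).$$
Here $C$ depends only on the balls and on a bound for $|q|$.

**(T4) Sobolev's inequality** [14]. For $N\ge3$, the best constant $S$ in $S|u|_p^2\le|\nabla u|_2^2$ on $\mathbb R^N$ is attained by $(1+|x|^2)^{-(N-2)/2}$.

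**(T5) Moser's inequality** [8]. For $N=2$, $\sup_{\|u\|\le1}\int_\Omega e^{4\pi u^2}<\infty$.

## 2. Linking

In this section $X=V\oplus W$ is any Banach space, with $V$ finite-dimensional and $W\neq\{0\}$ closed, and $E\in C^1(X,\mathbb R)$ is arbitrary. Let $\mathcal H$ be the group of homeomorphisms $h$ of $X$ such that $h$ and $h^{-1}$ map bounded sets to bounded sets. Each $h\in\mathcal H$ satisfies $\|h(u)\|\to\infty$ as $\|u\|\to\infty$.

**Theorem 2.** *Let $\Phi\in\mathcal H$ and $\rho>0$, and put*
$$A=\Phi(\{w\in W:\|w\|=\rho\}),\qquad B=\Phi(V).$$
*Let $Q$ be the image of a continuous map $\gamma:V\times[0,\infty)\to X$ such that*
$$\gamma(v,0)=\Phi(v),\qquad \|\gamma(v,s)\|\to\infty\ \text{ as }\ \|v\|+s\to\infty .$$
*If $\sup_BE<\inf_AE$ and $\sup_QE<\infty$, then*
$$\inf_AE\ \le\ c:=\inf_{h\in\mathcal H,\ h|_B=\mathrm{id}}\ \sup_{h(Q)}E\ \le\ \sup_QE,$$
*and $E$ has a $(PS)_c$ sequence. In particular, $c$ is a critical value if $E$ satisfies the $(PS)_c$ condition.*

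*Proof.* Let $h\in\mathcal H$ fix $B$ pointwise. Write $\Phi^{-1}(h(\gamma(v,s)))=v'+w'$ with $v'\in V$ and $w'\in W$, and put
$$G(v,s)=(v',\|w'\|).$$
Then $G$ is a continuous self-map of the half-space $V\times[0,\infty)$. It fixes $V\times\{0\}$ pointwise and tends to infinity at infinity.

The one-point compactification of the half-space is a closed ball with boundary $(V\times\{0\})\cup\{\infty\}$. So $G$ is onto by (T1). In particular $G$ takes the value $(0,\rho)$, which means that $h(Q)$ meets $A$. Hence $c\ge\inf_AE$. Taking $h=\mathrm{id}$ gives $c\le\sup_QE$.

Suppose there is no $(PS)_c$ sequence. Take $\eta$ from (T2) with $c-2\varepsilon>\sup_BE$, and an admissible $h$ with $\sup_{h(Q)}E\le c+\varepsilon$. Then $\eta\circ h$ is admissible and $E\le c-\varepsilon$ on $\eta(h(Q))$, a contradiction. ∎

**Theorems 1.1 and 1.2 of [10].** Let $\theta:W\to V$ and $\tau:V\to W$ be continuous and positively homogeneous. Continuity at $0$ gives $\|\theta(w)\|\le C\|w\|$ and $\|\tau(v)\|\le C\|v\|$. The shears

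$$\Phi_\theta(v+w)=v+w+\theta(w),\qquad \Phi_\tau(v+w)=v+w+\tau(v)\tag{1}$$

have inverses $\Phi_{-\theta}$ and $\Phi_{-\tau}$. So they belong to $\mathcal H$ and change norms by at most a constant factor. Also $\Phi_\theta$ fixes $V$ and $\Phi_\tau$ fixes $W$ pointwise.

The two linking theorems of [10] are the cases $\Phi=\Phi_\theta$ and $\Phi=\Phi_\tau$ of Theorem 2, with
$$\gamma(v,s)=\Phi(v)+se,\qquad \pm e\notin B.$$
This $\gamma$ is positively homogeneous. It vanishes only at $(0,0)$, because $B$ is a cone and $-e\notin B$. Since $\dim V<\infty$, it tends to infinity at infinity, as required.

## 3. Three lemmas

Return to $X=H^1_0(\Omega)$ and assume the hypotheses of Theorem 1. Put

$$(V,W,\Phi)=\begin{cases}(V_{l-1},W_{l-1},\Phi_\theta)&\text{if } b<\nu_{l-1}(a)\quad\text{(lower case)},\\ (V_l,W_l,\Phi_\tau)&\text{if } b\ge\mu_l(a)\quad\text{(upper case)},\end{cases}$$

and $B=\Phi(V)$. We may assume $0\in\Omega$. Write $D_r=\{|x|<r\}$, and fix balls $D\Subset D'\Subset\Omega$ centred at $0$. Below, $0<r\le1$ and $D_r\subset D$, and constants $C$ do not depend on $r$.

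**Lemma 3.** *There are $\delta,C>0$ such that:*

*(a) $I(u)\ge\delta\|u\|^2$ for $u\in\Phi(W)$;*

*(b) $I(u)\le0$ for $u\in B$, and in case (i) of Theorem 1, $I(u)\le-\delta\|u\|^2$ for $u\in B$;*

*(c) $|u|+|\nabla u|\le C\|u\|$ on $D$ for $u\in B$.*

*Proof.* We use the identity $I_{a,b}=t\,I_{a/t,\,b/t}+(1-t)\|\cdot\|^2$ and the orthogonality of $V$ and $W$.

*Lower case.* Here $B=V_{l-1}$ is a finite-dimensional space of functions smooth in $\Omega$, which gives (c). On it, $I(u)\le(1-\min\{a,b\}/\lambda_{l-1})\|u\|^2$, which gives (b).

For $t<1$ close to $1$ we have $b/t<\nu_{l-1}(a/t)$, so $n(a/t,b/t)\ge0$. The identity yields $n(a,b)\ge1-t$. Thus $I(\Phi(w))\ge(1-t)\|w\|^2$ on $W$, which gives (a).

*Upper case.* Here $\Phi(W)=W_l$. On it, $I(u)\ge(1-\max\{a,b\}/\lambda_{l+1})\|u\|^2$, which gives (a).

On $V$ we have $I(\Phi(v))\le m(a,b)\|v\|^2$. If $b=\mu_l(a)$, then $m(a,b)\le0$ by continuity. If $b>\mu_l(a)$, then $m(a/t,b/t)\le0$ for $t>1$ close to $1$, and the identity yields $m(a,b)\le1-t<0$. This gives (b).

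Finally, each $u\in B$ minimizes $I$ on $u+W$, so $I'(u)$ vanishes on $W$. If $(\varphi_j)$ is an $L^2$-orthonormal basis of $V$, this says that
$$-\Delta u=qu+z,\qquad z=\tfrac12\sum_j \big(I'(u)\varphi_j\big)\,\varphi_j,$$
where $q=b$ on $\{u>0\}$ and $q=a$ elsewhere. Since $|z|\le C\|u\|$ on $D'$, (T3) gives (c). ∎

From here until Section 5, let $N\ge4$ and $c^*=S^{N/2}/N$.

**Lemma 4.** *For each $r$ there is a nonzero $\omega\in H^1_0(D_r)$ with $\sup_{s\ge0}E(s\omega)<c^*$. If $N\ge5$, we can arrange that $\sup_{s\ge0}E(s\omega)\le c^*-\kappa r^6$, with $\kappa>0$ independent of $r$.*

*Proof.* Let $U>0$ be the extremal in (T4), normalized by $|U|_p=1$. For $R\ge1$ let $U_R=(U-U(R))^+$, where $U(R)$ is the value of $U$ on $|x|=R$. Then $|\nabla U_R|_2^2\le S$ and $|U_1|_p\le|U_R|_p\le1$. By convexity of $t\mapsto(t^+)^p$,
$$|U_R|_p^p\ge1-p\,U(R)\int_{\mathbb R^N}U^{p-1}\ge1-CR^{2-N}.$$

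Put $\omega(x)=(R/r)^{(N-2)/2}U_R(Rx/r)\ge0$. This scaling preserves $|\nabla\cdot|_2$ and $|\cdot|_p$, and multiplies $|\cdot|_2$ by $r/R$. Hence
$$\sigma:=\frac{I(\omega)}{|\omega|_p^2}\le S+C_1R^{2-N}-b\,r^2R^{-2}|U_R|_2^2,\qquad \sup_{s\ge0}E(s\omega)=\frac{(\sigma^+)^{N/2}}N,$$
where $C_1$ depends only on $N$.

If $N=4$, then $U\notin L^2$, so $|U_R|_2\to\infty$ and $\sigma<S$ for large $R$. If $N\ge5$, take $R=K/r^2$ with $K\ge1$. Since $R^{2-N}\le R^{-3}$,
$$\sigma\le S-\big(b\,|U_1|_2^2K^{-2}-C_1K^{-3}\big)r^6 .$$
Fix $K$ so large that the bracket is positive. ∎

**Lemma 5.** *If $E$ has a $(PS)_c$ sequence $(u_k)$ with $0<c<c^*$, then (P) has a nontrivial solution.*

*Proof.* We have $\frac1N|u_k|_p^p=E(u_k)-\frac12E'(u_k)u_k\le C(1+\|u_k\|)$. Therefore
$$\|u_k\|^2\le 2E(u_k)+C|u_k|_2^2+|u_k|_p^p\le C(1+\|u_k\|),$$
and $(u_k)$ is bounded. A subsequence converges to some $u$, weakly in $H^1_0$ and strongly in $L^2$ and $L^{p-1}$. Testing with functions in $C_c^\infty(\Omega)$ shows that $E'(u)=0$.

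If $u=0$, then $|u_k|_p^p$ and $\|u_k\|^2$ both tend to $Nc>0$. Sobolev's inequality gives $S(Nc)^{2/p}\le Nc$, that is, $c\ge c^*$. This is a contradiction. ∎

## 4. Proof of Theorem 1 for $N\ge4$

We have $F\ge0$, and $\int F(u)=o(\|u\|^2)$ as $u\to0$. By Lemma 3(a) and (b), we can fix $\rho$ so small that the set $A$ of Theorem 2 satisfies

$$\sup_BE\le0<\inf_AE.\tag{2}$$

By Theorem 2 and Lemma 5, it suffices to find a map $\gamma$ as in Theorem 2 with $\sup_QE<c^*$.

**Step 1: open a hole.** For small $r$, let $\chi:\Omega\to[0,1]$ be Lipschitz, equal to $1$ on $D_r$ and to $0$ outside $D_{2r}\Subset D$, with $|\nabla\chi|\le1/r$. Then
$$d:=\int_{\operatorname{supp}\chi}(1+|\nabla\chi|^2)\le Cr^{N-2}.$$

For $u\in B$ and $0\le t\le1$, put $u_t=(1-t\chi)u$. Outside $\operatorname{supp}\chi$ we have $u_t=u$. On $\operatorname{supp}\chi$, Lemma 3(c) bounds each of $u^2$, $u_t^2$, $|\nabla u|^2$ and $|\nabla u_t|^2$ by $C(1+|\nabla\chi|^2)\|u\|^2$. Hence, for small $r$,

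$$I(u_t)\le I(u)+Cd\,\|u\|^2,\qquad \|u_t\|^2\ge(1-Cd)\|u\|^2\ge\tfrac12\|u\|^2.\tag{3}$$

In case (i), Lemma 3(b) and (3) give $I(u_t)\le0$ for small $r$, and so $E(u_t)\le0$.

In case (ii), they give $I(u_t)\le Cd\|u_t\|^2\le\frac12\|u_t\|^2$ for small $r$. By the definition of $I$, this forces $\|u_t\|^2\le2\max\{a,b\}|u_t|_2^2\le C|u_t|_p^2$. Since $N\ge5$, we obtain

$$E(u_t)\le\max_{y\ge0}\Big(Cd\,y^2-\frac{y^p}{p}\Big)\le Cd^{N/2}\le Cr^{N(N-2)/2}\le Cr^{15/2}.\tag{4}$$

All these bounds are uniform in $u\in B$ and $t\in[0,1]$.

**Step 2: grow a bubble in the hole.** Take $\omega\in H^1_0(D_r)$ from Lemma 4 and define

$$\gamma(v,s)=\begin{cases}(1-s\chi)\,\Phi(v),&0\le s\le1,\\[2pt] (1-\chi)\,\Phi(v)+(s-1)\,\omega,&s\ge1.\end{cases}\tag{5}$$

This map is continuous, and $\gamma(v,0)=\Phi(v)$. The function $(1-\chi)\Phi(v)$ vanishes on $D_r$, while $\omega$ vanishes outside $D_r$. So, writing $u=\Phi(v)$, $t=\min\{s,1\}$ and $s'=(s-1)^+$, we have exactly
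$$\|\gamma(v,s)\|^2=\|u_t\|^2+\|s'\omega\|^2,\qquad E(\gamma(v,s))=E(u_t)+E(s'\omega).$$

The first identity and (3) show that $\|\gamma(v,s)\|\to\infty$ as $\|v\|+s\to\infty$. The second gives, for small $r$,
$$\sup_QE\le\begin{cases}\sup_{s\ge0}E(s\omega)<c^*&\text{in case (i)},\\[2pt] Cr^{15/2}+c^*-\kappa r^6<c^*&\text{in case (ii)}.\end{cases}$$
This completes the proof. ∎

## 5. Proof of Theorem 1 for $N=2$

Now $F(t)=\frac12(e^{t^2}-1-t^2)$, and we put $c^*=2\pi$. Only case (i) occurs. In that case, Section 4 used the dimension only through four facts: $\int F(u)=o(\|u\|^2)$, the existence of cut-offs with $d\to0$, the first assertion of Lemma 4, and Lemma 5. We verify these for $N=2$.

Comparing power series gives
$$t^4\le4F(t)\le tf(t),\qquad 4F(t)\le t^4e^{t^2}.$$

**Behaviour at zero.** For $\|u\|\le1$, the Cauchy–Schwarz inequality and (T5) give $\int F(u)\le C|u|_8^4\le C\|u\|^4$.

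**The cut-off.** Let $\chi=1$ on $D_r$, let $\chi=0$ outside $D_{\sqrt r}$, and let $\chi=2\log|x|/\log r-1$ in between. Then $d=\pi r+4\pi/|\log r|\to0$ as $r\to0$.

**Lemma 4.** Put $L=4/r^2$ and take Moser's function
$$\omega(x)=(2\pi L)^{-1/2}\min\{L,\ \log^+(r/|x|)\}.$$
Then $\|\omega\|=1$, and $\omega^2=L/(2\pi)$ on a disc of area $\pi r^2e^{-2L}$. Since $E(s\omega)\to-\infty$ as $s\to\infty$, the supremum over $s\ge0$ is attained. So it suffices to show that $E(s\omega)<2\pi$ for each $s$.

Let $y=s^2/2-2\pi$. If $y<0$, then $E(s\omega)\le s^2/2<2\pi$. If $y\ge0$, then on the disc $s^2\omega^2=2L+Ly/\pi\ge8$, so $F(s\omega)\ge\frac14e^{2L+Ly/\pi}$ there. Hence
$$E(s\omega)-2\pi\le y-\frac{\pi r^2}{4}e^{Ly/\pi}=y-\frac\pi Le^{Ly/\pi}<0 .$$

**Lemma 5.** Let $(u_k)$ be a $(PS)_c$ sequence with $0<c<2\pi$. Then
$$\tfrac14\int u_kf(u_k)\le E(u_k)-\tfrac12E'(u_k)u_k\le C(1+\|u_k\|).$$
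It follows that $\|u_k\|^2\le2E(u_k)+C|u_k|_2^2+2\int F(u_k)\le C(1+\|u_k\|)$. Thus $\|u_k\|$ and $\int u_kf(u_k)$ are bounded.

Pass to a subsequence with $u_k\to u$ weakly in $H^1_0$, almost everywhere, and in every $L^q$ with $q<\infty$. Both $f(t)$ and $F(t)$ are $o(tf(t))$ as $|t|\to\infty$, so $f(u_k)$ and $F(u_k)$ are uniformly integrable. By Vitali's theorem they converge in $L^1$ to $f(u)$ and $F(u)$. In particular $E'(u)=0$.

Suppose $u=0$. Then $\|u_k\|^2\to2c<4\pi$, so by (T5) the functions $e^{u_k^2}$ are bounded in $L^q$ for some $q>1$ and all large $k$. With $q'=q/(q-1)$, Hölder's inequality gives
$$\|u_k\|^2=\int u_kf(u_k)+o(1)\le|u_k|_{2q'}^2\,\big|e^{u_k^2}\big|_q+o(1)\to0 .$$
This contradicts $c>0$.

With these four facts, the argument of Section 4 for case (i) applies unchanged. ∎
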